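\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $\eps$-Szlenk and $\eps$-$w^*$-dentability indices of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small Let $\A$ be an infinite dimensional scattered C*-algebra, $0<\eps<2$, $1<p<\infty$ and $1/p+1/p'=1$. We show that, up to adding a positive integer, $Sz_\eps(\A)=\Lambda(\eps/2)$, $Dz_\eps(\A)=\omega\Lambda(\eps/2)$ and $Sz_\eps(L_p(\A))=\omega\Lambda((\eps/2)^{p'})$, where the ordinal $\Lambda(\delta)$ is obtained by an explicit long division of the Cantor--Bendixson height of $\A$ by $\delta$. The supremum over $\eps$ gives the theorem of Cheng and Yu. For a class containing all stable algebras, the integers in the last two formulas equal $1$. We also describe the derived sets. When the height $h$ is finite, $Sz_\eps(\A)$ is within a factor $18$ of $h/\eps+\ell/\eps^2$, where $\ell$ is read from the liminal composition series. Consequently the Szlenk power type of such an algebra is $1$ or $2$.}

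\section{Introduction}

This paper concerns the Szlenk and $w^*$-dentability derivations of a C*-algebra at a fixed scale $\eps$. We start with the definitions. Let $X$ be a Banach space, let $K\subset X^*$ be $w^*$-compact, and put
\[
s_\eps(K)=\{x^*\in K:\operatorname{diam}(V\cap K)>\eps\text{ for every $w^*$-open }V\ni x^*\}.
\]
Allowing only $w^*$-open half-spaces $V$ defines $d_\eps(K)$. Both operations are iterated transfinitely, with intersections at limit ordinals. The least $\xi$ with $s^\xi_\eps(K)=\emptyset$ is denoted by $Sz_\eps(K)$, with value $\infty$ if there is none. We write
\[
Sz_\eps(X)=Sz_\eps(B_{X^*}),\qquad Sz(X)=\sup_{\eps>0}Sz_\eps(X),
\]
and define $Dz_\eps$ and $Dz$ from $d_\eps$ in the same way. Only $0<\eps<2$ is of interest.

The index goes back to W. Szlenk \cite{Szlenk}. For countable compact $K$, C. Samuel \cite{Samuel} computed $Sz(C(K))$, and P. H\'ajek, G. Lancien and A. Proch\'azka \cite{HLP} computed $Dz(C(K))$. P.A.H. Brooker \cite{Brooker} treated all ordinal intervals, and R.M. Causey \cite{CauseyHull,CauseyCK} all compact spaces. Using the noncommutative Cantor--Bendixson index $i(\A)$ of S. Ghasemi and P. Koszmider \cite{GK}, L. Cheng and Z. Yu \cite{CY} proved that every infinite dimensional C*-algebra satisfies
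\begin{equation}\label{e1.1}
Sz(\A)=\Gamma'(i(\A)),\qquad Dz(\A)=Sz(L_p(\A))=\omega\Gamma'(i(\A)),
\end{equation}
where $\Gamma'(\xi)$ is the least power of $\omega$ above $\xi$. These values see only the leading exponent of $i(\A)$.

Less is known for fixed $\eps$. D. Alspach \cite{Alspach} introduced an ``$\eps$-area'' of ordinal valued functions, which bounds the Szlenk rank of a measure from above. For Szlenk's original derivation, defined by weakly null sequences, he deduced that the $\eps$-index of $C([1,\omega^{\omega^\gamma k}])$ is $\omega^\gamma\lfloor k/\eps\rfloor+1$ for countable $\gamma$. Causey \cite{CauseyAUF} found optimal asymptotically smooth renormings of $C(K)$. The algebra $\K(\ell_2)$ has Szlenk power type $2$; see \cite{DK}. Recently M. C\'uth, M. Dole\v zal, O. Kurka and J. Rondo\v s \cite{CDKR} described, for real $C(K)$ with $K$ scattered and with the convention $\operatorname{diam}\geq\eps$, the first Szlenk derived set for every $\eps$ and all Szlenk derived sets for $\eps=2$.

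Our aim is to prove a version of \eqref{e1.1} for each single $\eps$. If $\A$ is not scattered, all terms in \eqref{e1.1} are $\infty$. So let $\A$ be scattered and infinite dimensional, with Cantor--Bendixson ideals $I_\alpha$. Its \emph{height} $h$ is the least ordinal for which $\A/I_h$ is finite dimensional. Either $I_h=\A$ and $i(\A)=h$, as for stable algebras, or $I_h\neq\A$ and $i(\A)=h+1$, as for unital ones. Write $h=\omega^{\gamma_1}k_1+\dots+\omega^{\gamma_m}k_m$ in Cantor normal form. For $0<\delta<1$ put $\rho_0=0$, and define integers $n_j\geq1$ and reals $\rho_j$ by division with remainder:
\begin{equation}\label{e1.2}
k_j(1-\rho_{j-1})=n_j(\delta-\rho_{j-1})+(\rho_j-\rho_{j-1}),\qquad \rho_{j-1}\leq\rho_j<\delta .
\end{equation}
If $I_h=\A$, then in the last step, and only there, we require $\rho_{m-1}<\rho_m\leq\delta$ instead. Let
\begin{equation}\label{e1.3}
\Lambda(\delta)=\omega^{\gamma_1}n_1+\dots+\omega^{\gamma_m}n_m .
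\end{equation}
Our main result, Theorem \ref{4.9}, states that for $0<\eps<2$ and $1<p<\infty$,
\begin{gather*}
Sz_\eps(\A)=\Lambda(\eps/2)+N_1,\qquad Dz_\eps(\A)=\omega\Lambda(\eps/2)+N_2,\\
Sz_\eps(L_p(\A))=\omega\Lambda\big((\eps/2)^{p'}\big)+N_3,
\end{gather*}
with positive integers $N_i$. This determines every infinite term in the Cantor normal forms of the three indices. If $I_h=\A$, then $N_2=N_3=1$, and also $N_1=1$ when $h$ is a limit ordinal. To our knowledge the last two formulas are new even for commutative algebras.

The dimensions of the irreducible representations enter only through the finite terms. When $h<\omega$, Theorem \ref{4.10} gives
\[
\frac h\eps+\frac\ell{\eps^2}\leq Sz_\eps(\A)\leq18\Big(\frac h\eps+\frac\ell{\eps^2}\Big).
\]
Here $\ell$ is the number of times one must factor out the largest liminal ideal until no infinite dimensional irreducible representation remains. For $\eps\leq1$, the two theorems give $Sz_\eps(\A)$ exactly for every limit height, and give its finite term up to a universal factor for every successor height. We do not obtain the exact finite terms in the remaining cases. Remark \ref{4.13} shows that $N_2$ is not determined by the spectrum of $\A$.

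\section{Preliminaries}

Ideals are closed and two-sided. A C*-algebra is \emph{scattered} if each nonzero quotient contains a minimal projection. Put $I_0=0$, let $I_{\alpha+1}/I_\alpha$ be the subalgebra generated by the minimal projections of $\A/I_\alpha$, and take closures of unions at limit ordinals. Then $i(\A)$ is the least $\alpha$ with $I_\alpha=\A$. We use the following facts from \cite{GK} and \cite{Chu}.

\begin{prop}\label{2.1}
A C*-algebra $\A$ is scattered if and only if $i(\A)<\infty$, and if and only if $\A^*$ has the Radon--Nikodym property. In that case $I_{\alpha+1}/I_\alpha$ is an essential ideal of $\A/I_\alpha$, and it is a $c_0$-sum of algebras $\K(H)$.
\end{prop}

From now on $\A$ is scattered and infinite dimensional, of height $h$. For $\alpha<h$ the ideal $I_{\alpha+1}/I_\alpha$ is infinite dimensional, since an essential ideal with a unit is the whole algebra.

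The \emph{level} of $\pi\in\widehat\A$ is the ordinal $\alpha\leq h$ with $\pi(I_\alpha)=0\neq\pi(I_{\alpha+1})$. Then $\pi(I_{\alpha+1})=\K(H_\pi)$. Since $\A^*=J^*\oplus_1J^\perp$ for every ideal $J$, transfinite induction gives
\[
\A^*=\Big(\bigoplus_{\pi\in\widehat\A}\mathcal S_1(H_\pi)\Big)_{\ell_1},\qquad
\varphi(a)=\sum_\pi\operatorname{tr}(\varphi_\pi\pi(a)),\qquad
\|\varphi|_J\|=\sum_{\pi(J)\neq0}\|\varphi_\pi\|.
\]
Let $P_\alpha$ be the projection of $\A^*$ onto the coordinates of level $\alpha$, and put
\[
P_R=\sum_{\alpha\in R}P_\alpha,\qquad B_\alpha=B_{\A^*}\cap I_\alpha^\perp .
\]
A \emph{finite rank projection} is a projection $e=(e_\pi)\in\A^{**}=\prod_\pi\mathcal B(H_\pi)$ with $\sum_\pi\operatorname{rank}e_\pi<\infty$. Its part $e_\alpha$ of level $\alpha$ belongs to $I_{\alpha+1}/I_\alpha$. We write $e^\perp=1-e$. Functionals $\chi_i$ are \emph{orthogonal} if $\chi_i=e_i\chi_ie_i$ for pairwise orthogonal finite rank projections $e_i$. In that case $\|\sum c_i\chi_i\|=\sum|c_i|\,\|\chi_i\|$.

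\begin{lemma}\label{2.2}
Let $Y\subset\A$ be the preimage of a closed subspace $Z$ of $I_{\alpha+1}/I_\alpha$. Then $\|\varphi|_Y\|=\|\varphi|_{I_\alpha}\|+\|(P_\alpha\varphi)|_Z\|$ for all $\varphi\in\A^*$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. Lift $z\in Z$ with $\|z\|<1$ to $y\in Y$ with $\|y\|<1$. Since $I_\alpha^{\perp\perp}\subset Y^{\perp\perp}$, replacing the coordinates of $y$ of level less than $\alpha$ by arbitrary contractions gives an element of the unit ball of $Y^{\perp\perp}$. Evaluating $\varphi$ on these elements proves $\geq$.
\end{proof}

The next inequality is of the kind behind C. Lennard's theorem \cite{Lennard} that the trace class is $w^*$-uniformly Kadec--Klee. The factorization argument follows \cite[Lemma 4.8]{CY}.

\begin{lemma}\label{2.3}
Let $u\in\mathcal S_1(H)$, let $e$ be a projection and put $\tau=\|u\|-\|eue\|$. Then $\|e^\perp ue^\perp\|\leq\tau$ and $\|u-eue\|\leq\tau+2\sqrt{\|u\|\tau}$.
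\end{lemma}

\begin{proof}
The first estimate holds because taking the block diagonal part is contractive. Assume $\|u\|=1$ and write $u=ab$ with $\|a\|_2=\|b\|_2=1$. Let $\|ea\|_2=\cos x$ and $\|be\|_2=\cos y$, with $x,y\in[0,\pi/2]$. Then $\|eue\|\leq\cos x\cos y\leq\cos^2\frac{x+y}2$, so
\[
\|eue^\perp\|+\|e^\perp ue\|\leq\sin(x+y)\leq2\sin\tfrac{x+y}2\leq2\sqrt\tau.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[3.4.10]{Dixmier}}]\label{2.4}
Let $S\subset\widehat\A$. A pure state vanishing on $\bigcap_{\pi\in S}\ker\pi$ is a $w^*$-limit of vector states of members of $S$.
\end{theorem}

Finally, $\Omega=[0,1)$ carries Lebesgue measure $|\cdot|$, and $L_p(\A)$ is the Bochner space over $\Omega$. By the Radon--Nikodym property, $L_p(\A)^*=L_{p'}(\A^*)$ \cite[Chapter IV]{DU}.

\section{Derivations in Banach spaces and division of ordinals}

The following properties are immediate from the definitions.

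\begin{prop}\label{3.1}
Let $K\subset X^*$ be $w^*$-compact.
\begin{itemize}
\item[(a)] The sets $s_\eps(K)\subset d_\eps(K)$ are $w^*$-compact and increase with $K$. If $K$ is convex, so is $d_\eps(K)$.
\item[(b)] If $V$ is $w^*$-closed, then $s_\eps^n(K)\cap\operatorname{int}V\subset s_\eps^n(K\cap V)$.
\item[(c)] If $x^*\in K$ is a convex combination of points of $K$ at distance greater than $\eps$ from $x^*$, then $x^*\in d_\eps(K)$.
\end{itemize}
\end{prop}

H\'ajek and Lancien \cite{HL} used $\omega$ slicing steps to do the work of one Szlenk step. The next lemma lets us do this with no loss in $\eps$. For a convex function $F$, put $\Delta F(x,y)=\frac12F(x)+\frac12F(y)-F(\frac{x+y}2)$.

\begin{lemma}\label{3.2}
Let $K$ be convex and $w^*$-compact, and let $u,F:K\to[0,\infty)$ be bounded, convex and $w^*$-lower semicontinuous. Suppose there is $c>0$ such that $\Delta F(x,y)\geq c$ whenever $u(x),u(y)>0$ and $\|x-y\|>\eps$. Then $u=0$ on $d^\omega_\eps(K)$.
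\end{lemma}

\begin{proof}
Let $M=\sup F$, $L>0$, $H=F+Lu$ and $r\geq M$. A point with $r<H\leq r+c$ lies in a $w^*$-open half-space $V$ disjoint from the compact convex set $\{H\leq r\}$. If $x,y\in V\cap\{H\leq r+c\}$, then $u(x),u(y)>0$ and $\Delta F(x,y)\leq\Delta H(x,y)<c$, so $\|x-y\|\leq\eps$. Thus $d_\eps(\{H\leq r+c\})\subset\{H\leq r\}$. Since $H$ is bounded, $d_\eps^\omega(K)\subset\{H\leq M\}\subset\{u\leq M/L\}$. Let $L\to\infty$.
\end{proof}

We now set up the ordinal bookkeeping, which is a variant of Alspach's $\eps$-area. The function $r_G$ below corresponds to his derived height, and Proposition \ref{3.4}(d) to the successor step in \cite[Section 3]{Alspach}.

\begin{definition}\label{3.3}
Let $0<\delta<1$ and $\xi=\omega^{\beta_1}+\dots+\omega^{\beta_n}$, where $\beta_1\geq\dots\geq\beta_n$. A \emph{$(\xi,\delta)$-schedule} consists of sets $E_1,\dots,E_n\subset\Omega$ with $|E_j|\geq\delta$ such that
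\[
g=\omega^{\beta_1}1_{E_1}+\dots+\omega^{\beta_n}1_{E_n}\leq h.
\]
We refer to it simply as $g$; for $\xi=0$ it is $g=0$. A \emph{profile} is a nondecreasing function $G:[0,h]\to[0,1]$ with $G(0)=0$ which is continuous at limit ordinals. Let $D^\xi_\delta$ be the set of profiles $G$ for which some $(\xi,\delta)$-schedule satisfies
\[
G(\alpha)\leq|\{g<\alpha\}|\qquad\text{for all }\alpha\leq h.
\]
\end{definition}

For $S\subset\{1,\dots,n\}$ put $\xi_S=\sum_{j\in S}\omega^{\beta_j}$. A schedule takes its values in the finite set $R_\xi=\{\xi_S:\xi_S\leq h\}$. Its \emph{weight} $\lambda_S$ is the measure of the set of points which lie in $E_j$ exactly for $j\in S$. The weight vectors of schedules form the compact convex set $\Pi_\delta$ of probability vectors $(\lambda_S)_{\xi_S\leq h}$ with $\sum_{S\ni j}\lambda_S\geq\delta$ for every $j$.

Schedules can be truncated. Split $[0,\xi)$ into consecutive intervals of order types $\omega^{\beta_j}$, and put $E(\theta)=E_j$ on the $j$th interval. For $\zeta\leq\xi$, let $g_\zeta(t)$ be the order type of $\{\theta<\zeta:t\in E(\theta)\}$. Then $g_\zeta$ is a $(\zeta,\delta)$-schedule, it increases with $\zeta$, and $g_\xi=g$. For $\zeta<\xi$,
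\begin{equation}\label{e3.1}
g_{\zeta+1}=g_\zeta+1_{E(\zeta)},\qquad g_\zeta<g\leq h\ \text{ on the last set }E_n .
\end{equation}

For a profile $G$ and $t\in\Omega$, put $r_G(t)=\max\{\alpha\leq h:G(\alpha)\leq t\}$. Thus $r_G=\alpha$ on $[G(\alpha),G(\alpha+1))$, with the convention $G(h+1)=1$. In particular $r_G$ takes countably many values.

\begin{prop}\label{3.4}
\begin{itemize}
\item[(a)] $G\in D_\delta^\xi$ if and only if $g\leq r_G$ for some $(\xi,\delta)$-schedule $g$.
\item[(b)] $D_\delta^\xi=\bigcap_{\delta'<\delta}D_{\delta'}^\xi$. Moreover $D^\xi_\delta=\{\Theta=0\}$, where $\Theta(G)\in[0,1]$ is a continuous, convex, nondecreasing function of finitely many values of $G$.
\item[(c)] $D_\delta^\xi$ decreases with $\xi$, and $D_\delta^\xi=\bigcap_{\zeta<\xi}D_\delta^\zeta$ for limit $\xi$.
\item[(d)] Let $G\in D^\xi_\delta$, and let $G'\leq G$ be a profile with $G(\alpha)\leq G'(\alpha+1)$ for $\alpha<h$. If $\sum_{\alpha<h}\big(G(\alpha+1)-G'(\alpha+1)\big)\geq\delta$, then $G'\in D_\delta^{\xi+1}$.
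\end{itemize}
\end{prop}

\begin{proof}
(a) If $g\leq r_G$, then $G(\alpha)=|\{r_G<\alpha\}|\leq|\{g<\alpha\}|$. Conversely, realize the weights of a witnessing schedule by consecutive intervals, in increasing order of $\xi_S$. Then $\{r_G<\alpha\}\subset\{g<\alpha\}$ for all $\alpha$, so $g\leq r_G$.

(b) Since $G$ is nondecreasing, it suffices to test the defining inequalities at $\alpha\in R_\xi$. Take
\[
\Theta(G)=\min_{\lambda\in\Pi_\delta}\ \max_{\alpha\in R_\xi}\Big(G(\alpha)-\sum_{\xi_S<\alpha}\lambda_S\Big),
\]
or $\Theta=1$ if $\Pi_\delta=\emptyset$. The first assertion follows from compactness and $\Pi_\delta=\bigcap_{\delta'<\delta}\Pi_{\delta'}$.

(c) Truncation gives monotonicity. Let $\xi=\xi'+\omega^\beta$, where $\omega^\beta$ is the last term and $\beta\geq1$, and let $G\in D^\zeta_\delta$ for all $\zeta<\xi$. Given $0<\eta<\delta/2$, choose a finite set $F$ with $|\{r_G\notin F\}|<\eta$. By finiteness there are $\gamma<\beta$ and $L\in\mathbb N$ such that
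\[
\sigma+\omega^\gamma L\leq\alpha\ \Longrightarrow\ \sigma+\omega^\beta\leq\alpha\qquad(\sigma\in R_{\xi'},\ \alpha\in F).
\]
Take an integer $M>L/\eta$ and a $(\xi'+\omega^\gamma M,\delta)$-schedule $g'+\omega^\gamma\nu\leq r_G$, where $\nu$ is the sum of the last $M$ indicators. We have $M\delta\leq\int\nu\leq M|\{\nu\geq L\}|+L$. Hence $E=\{\nu\geq L,\ r_G\in F\}$ has measure at least $\delta-2\eta$, and $g'+\omega^\beta1_E\leq r_G$. So $G\in D^\xi_{\delta-2\eta}$, and (b) applies.

(d) We have $r_{G'}\geq r_G+1_E$, where $E=\bigcup_{\alpha<h}[G'(\alpha+1),G(\alpha+1))$. Apply (a).
\end{proof}

Let $h_j$ and $\Lambda_j$ be the sums of the first $j$ terms of $h$ and of \eqref{e1.3}, with $h_0=\Lambda_0=0$.

\begin{lemma}\label{3.5}
Let $0\leq j\leq m$.
\begin{itemize}
\item[(a)] Every $(\Lambda_j,\delta)$-schedule satisfies $|\{g=h_j\}|\geq1-\rho_j$.
\item[(b)] Some $(\Lambda_j,\delta)$-schedule satisfies $g\leq h_j$ and $|\{g=h_j\}|=1-\rho_j$.
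\item[(c)] If $I_h=\A$, some $(\Lambda(\delta),\delta)$-schedule has last set of measure greater than $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial.

(a) Write $g=g'+\omega^{\gamma_j}\nu$, where $\nu$ is the sum of the last $n_j$ indicators. Choose $W\subset\{g'=h_{j-1}\}$ of measure $1-\rho_{j-1}$. On $W$ we have $\nu\leq k_j$, and each set of the schedule meets $W$ in measure at least $\delta-\rho_{j-1}$. By \eqref{e1.2},
\[
|W\cap\{\nu<k_j\}|\leq\int_W(k_j-\nu)\leq\rho_j-\rho_{j-1}.
\]

(b) Let $g'$ be the schedule for $j-1$, and view $W=\{g'=h_{j-1}\}$ as a circle of length $1-\rho_{j-1}$. Wrap around it $n_j$ consecutive arcs of length $\delta-\rho_{j-1}$. By \eqref{e1.2}, an arc of length $\rho_j-\rho_{j-1}$ is covered $k_j-1$ times, and the rest is covered $k_j$ times. The new sets are these arcs, each united with $\Omega\setminus W$. Off $W$ we have $g'<h_{j-1}$, and so $g'+\omega^{\gamma_j}n_j<h_{j-1}$, because $\gamma_j<\gamma_{j-1}$.

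(c) Here $\rho_m>\rho_{m-1}$, so the last arc in (b) can be lengthened slightly.
\end{proof}

\section{The $\eps$-Szlenk and $\eps$-$w^*$-dentability indices of C*-algebras}

Fix $0<\eps<2$. We treat two settings together: $X=\A$ with $q=1$, and $X=L_p(\A)$ with $q=p'$. In both we put
\[
\delta=(\eps/2)^q,\qquad\Lambda=\Lambda(\delta).
\]
For $f\in X^*$ and a closed subspace $Y\subset\A$, let $\|f\|_Y$ be the norm of the restriction of $f$ to $Y$, respectively to $L_p(Y)$. In the second setting $\|f\|_Y^q=\int\|f(t)|_Y\|^q\,dt$. This seminorm is $w^*$-lower semicontinuous, and $\|f\|_{Y_i}\to\|f\|_Y$ if the $Y_i$ increase and have dense union in $Y$. Hence $G_f(\alpha)=\|f\|^q_{I_\alpha}$ is a profile for $f\in B_{X^*}$. By Proposition \ref{3.4}(b), the set
\[
C^\xi_\delta=\{f\in B_{X^*}:G_f\in D^\xi_\delta\}
\]
is convex and $w^*$-compact. When $X=\A$,
\begin{equation}\label{e4.1}
C^\xi_\delta=\bigcup_gB(g),\qquad\text{where }B(g)=\sum_\alpha|\{g=\alpha\}|\,B_\alpha
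\end{equation}
and $g$ runs over the $(\xi,\delta)$-schedules. The inclusion $\supset$ is clear. Conversely, let $g\leq r=r_{G_\varphi}$. For each value $\alpha$ of $r$ put $u_\alpha=P_\alpha\varphi/|\{r=\alpha\}|\in B_\alpha$. Then $\varphi=\int u_{r(t)}\,dt$ and $u_{r(t)}\in B_{g(t)}$, so $\varphi\in B(g)$.

\medskip\noindent{\bf The upper estimates}\medskip

For a finite rank projection $e$, put $T_e\varphi=\varphi-e^\perp\varphi e^\perp$. On $L_{p'}(\A^*)$ this operator acts pointwise. It need not be $w^*$-continuous, but it is controlled by a $w^*$-lower semicontinuous convex function.

\begin{lemma}\label{4.1}
Let $e$ be a finite rank projection and $\eta>0$. There are $c>0$ and a bounded, convex, $w^*$-lower semicontinuous $F:B_{X^*}\to[0,\infty)$ such that $\Delta F(f,f')\geq c$ whenever $\|T_e(f-f')\|\geq\eta$.
\end{lemma}

\begin{proof}
Write $e$ as a sum of rank one projections. To each of them, say $v$ acting on $H_\pi$ with $\pi$ of level $\alpha$, attach three subspaces of $\A$: the ideal $I_\alpha$, and the preimages of the subspaces $v\K(H_\pi)$ and $\K(H_\pi)v$ of $I_{\alpha+1}/I_\alpha$. By Lemma \ref{2.2}, the norms of $\varphi\in\A^*$ on them are
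\begin{equation}\label{e4.2}
\|\varphi|_{I_\alpha}\|,\qquad\|\varphi|_{I_\alpha}\|+\|\varphi v\|,\qquad\|\varphi|_{I_\alpha}\|+\|v\varphi\|.
\end{equation}
Let $\mathcal Y$ be the resulting finite family. Put $a=2$ if $X=\A$, and $a=q$ otherwise. Define $F(f)=\sum_{Y\in\mathcal Y}\|f\|_Y^a$, and let $F_0(\varphi)=\sum_{Y\in\mathcal Y}\|\varphi|_Y\|^a$ on $\A^*$. We claim that for every $\theta>0$ there is $M$ such that
\begin{equation}\label{e4.3}
\|T_e(\varphi-\psi)\|^a\leq\theta(\|\varphi\|^a+\|\psi\|^a)+M\Delta F_0(\varphi,\psi)\qquad(\varphi,\psi\in\A^*).
\end{equation}

Otherwise homogeneity gives bounded sequences with $\|T_e(\varphi_n-\psi_n)\|^a\geq\theta$ and $\Delta F_0(\varphi_n,\psi_n)\to0$. The function $x^a$ is increasing and strictly convex. So, along a subsequence, the norms of $\varphi_n$, $\psi_n$ and $\frac12(\varphi_n+\psi_n)$ on each $Y\in\mathcal Y$ have a common limit. Subtracting in \eqref{e4.2}, we get the same for the seminorms $\|\varphi v\|$ and $\|v\varphi\|$. These are Hilbertian because $v$ has rank one. By the parallelogram law, $(\varphi_n-\psi_n)v\to0$ and $v(\varphi_n-\psi_n)\to0$. Since $T_e\varphi=e\varphi+e^\perp\varphi e$, this is a contradiction.

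Take $\theta=\eta^a/4$ in \eqref{e4.3}, and integrate if $X=L_p(\A)$. The lemma follows with $c=\eta^a/(2M)$.
\end{proof}

\begin{lemma}\label{4.2}
In both settings, $d_\eps^{\omega\xi}(B_{X^*})\subset C_\delta^\xi$ for every ordinal $\xi$.
\end{lemma}

\begin{proof}
By induction and Proposition \ref{3.4}(c), it suffices to prove $d_\eps^\omega(C_\delta^\xi)\subset C_\delta^{\xi+1}$. Let $f_0\in C_\delta^\xi\setminus C_\delta^{\xi+1}$. Choose $\delta'<\delta$ with $G_{f_0}\notin D_{\delta'}^{\xi+1}$, and let $\Theta$ be the function of Proposition \ref{3.4}(b) for this set.

Let $e$ be a finite rank projection with $e_\pi=1$ for all $\pi$ of level $h$. For $\alpha<h$, let $Y_\alpha$ be the preimage of $e_\alpha(I_{\alpha+1}/I_\alpha)e_\alpha$. Define a profile $G_f^e$ by $G^e_f(\alpha+1)=\|f\|^q_{Y_\alpha}$, and by $G_f^e=G_f$ at nonsuccessor ordinals. As $e$ increases, $G_{f_0}^e\to G_{f_0}$ pointwise. We can therefore fix $e$ so that $u(f)=\Theta(G_f^e)$ is positive at $f_0$. The function $u$ is bounded, convex and $w^*$-lower semicontinuous.

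For $\varphi\in\A^*$, the intervals $[\|\varphi|_{Y_\alpha}\|,\|\varphi|_{I_{\alpha+1}}\|)$, $\alpha<h$, are disjoint. By Lemmas \ref{2.2} and \ref{2.3}, their total length is $\|\varphi\|-\|e\varphi e\|\geq\|e^\perp\varphi e^\perp\|$. The integral of $qx^{q-1}$ over a subset of $[0,\infty)$ of measure $b$ is at least $b^q$. Consequently
\[
\|e^\perp fe^\perp\|^q\leq\sum_{\alpha<h}\big(G_f(\alpha+1)-G_f^e(\alpha+1)\big).
\]
For $X=L_p(\A)$ we have integrated the pointwise inequality; only countably many levels occur, as $f$ is essentially separably valued.

If $f\in C_\delta^\xi$ and $u(f)>0$, then the last sum is less than $\delta'$ by Proposition \ref{3.4}(d). For two such points with $\|f-f'\|>\eps$ we get
\[
\|T_e(f-f')\|\geq\eps-2(\delta')^{1/q}>0.
\]
Lemmas \ref{4.1} and \ref{3.2} now give $f_0\notin d_\eps^\omega(C_\delta^\xi)$.
\end{proof}

For the Szlenk derivation we use a weighted sum of restriction norms, in the spirit of the renormings of $C(K)$ in \cite{CauseyAUF}.

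\begin{lemma}\label{4.3}
Let $R\subset[0,h]$ be finite. Let $\mathcal J$ be a finite family of ideals such that each infinite dimensional $\pi$ with level in $R$ satisfies $\pi(J)=\K(H_\pi)$ for some $J\in\mathcal J$. Let $K\subset B_{\A^*}$ be $w^*$-compact, with $\|\psi-P_R\psi\|\leq\rho$ on $K$. If $\kappa=\eps-2\rho>0$, then
\[
Sz_\eps(K)\leq1+\frac{8\,\#R}{\kappa}+\frac{16\,\#\mathcal J}{\kappa^2}.
\]
One may always take $\mathcal J=\{I_{\alpha+1}:\alpha\in R\}$.
\end{lemma}

\begin{proof}
Consider a universal net $\psi_i\to\psi$ in $(B_{\A^*},w^*)$. Let $\sigma_\pi$ be the $w^*$-limit of $\psi_{i,\pi}$ in $\mathcal S_1(H_\pi)=\K(H_\pi)^*$. Then $\sigma=(\sigma_\pi)\in B_{\A^*}$. Define the nonnegative numbers
\begin{gather*}
\partial(J)=\lim\|\psi_i|_J\|-\|\psi|_J\|,\qquad\tau_\pi=\lim\|\psi_{i,\pi}\|-\|\sigma_\pi\|,\\
\nu_\alpha=\lim\|P_\alpha\psi_i\|-\|P_\alpha\sigma\|.
\end{gather*}
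On $I_{\alpha+1}$, the net $\psi_i-P_\alpha\psi_i$ converges pointwise to $\psi-P_\alpha\sigma$. The norms of these restrictions are $\|\psi_i|_{I_\alpha}\|$ and $\|\psi|_{I_\alpha}\|+\|P_\alpha(\psi-\sigma)\|$. Hence
\begin{equation}\label{e4.4}
\|P_\alpha(\psi-\sigma)\|\leq\partial(I_\alpha).
\end{equation}
Since $\lim\|P_\alpha\psi_i\|=\|P_\alpha\psi\|+\partial(I_{\alpha+1})-\partial(I_\alpha)$, it follows that
\begin{equation}\label{e4.5}
\nu_\alpha\leq\partial(I_{\alpha+1}).
\end{equation}
Replacing $\psi_{i,\pi}$ by $\sigma_\pi$ for finitely many $\pi$ with $\pi(J)=\K(H_\pi)$ does not change the pointwise limit on $J$. By lower semicontinuity of the norm,
\begin{equation}\label{e4.6}
\sum_{\pi(J)=\K(H_\pi)}\tau_\pi\leq\partial(J).
\end{equation}

Put $w_\pi=\lim\|\psi_{i,\pi}\|$, so that $\sum w_\pi\leq1$. Apply Lemma \ref{2.3} to $\psi_{i,\pi}$ and a finite rank projection, take the limit in $i$, and then let the projection increase. This gives $\lim\|\psi_{i,\pi}-\sigma_\pi\|\leq\tau_\pi+2\sqrt{w_\pi\tau_\pi}$. Use this on a finite set $F$ of representations with levels in $R$, and the triangle inequality on the other coordinates. With $\pi$ running over the levels in $R$, we obtain
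\[
\lim\|P_R(\psi_i-\sigma)\|\leq\sum_{\alpha\in R}\nu_\alpha+2\Big(\sum_{\pi\in F}\tau_\pi\Big)^{1/2}+2\sum_{\pi\notin F}\|\sigma_\pi\|.
\]
Note that $\tau_\pi=0$ when $H_\pi$ is finite dimensional. Letting $F$ increase and using \eqref{e4.4}--\eqref{e4.6}, we find
\begin{equation}\label{e4.7}
\lim\|P_R(\psi_i-\psi)\|\leq T+2\sqrt{T'}\leq T+\frac\kappa4+\frac{4T'}\kappa,
\end{equation}
where $T=\sum_{\alpha\in R}(\partial(I_\alpha)+\partial(I_{\alpha+1}))$ and $T'=\sum_{J\in\mathcal J}\partial(J)$.

Now let
\[
\Phi(\psi)=\frac4\kappa\sum_{\alpha\in R}\big(\|\psi|_{I_\alpha}\|+\|\psi|_{I_{\alpha+1}}\|\big)+\frac{16}{\kappa^2}\sum_{J\in\mathcal J}\|\psi|_J\|.
\]
If $\psi\in s_\eps^{n+1}(K)$, there is a universal net $\psi_i\to\psi$ in $s_\eps^n(K)$ with $\|P_R(\psi_i-\psi)\|>\kappa/2$. By \eqref{e4.7}, $\lim\Phi(\psi_i)\geq\Phi(\psi)+1$. So each derivation lowers the supremum of $\Phi$ by at least $1$. Since $0\leq\Phi\leq8\,\#R/\kappa+16\,\#\mathcal J/\kappa^2$, the lemma follows.
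\end{proof}

\begin{lemma}\label{4.4}
If $X=\A$, then $s_\eps^\xi(B_{\A^*})\subset C_\delta^\xi$ for every limit ordinal $\xi$.
\end{lemma}

\begin{proof}
It suffices to prove $s_\eps^\omega(C_\delta^\xi)\subset C_\delta^{\xi+\omega}$ for all $\xi$. Let $\varphi\in C_\delta^\xi\setminus C_\delta^{\xi+\omega}$. By Proposition \ref{3.4} there are $n\in\mathbb N$, $\delta'<\delta$ and a $w^*$-closed neighborhood $V$ of $\varphi$ disjoint from $C_{\delta'}^{\xi+n}$. Put
\[
R=\{\alpha+j:\alpha\in R_\xi,\ 0\leq j<n\}\cap[0,h].
\]
For $\psi\in V\cap C_\delta^\xi$, take a $(\xi,\delta)$-schedule $g\leq r_{G_\psi}$ and let $E=\{r_{G_\psi}\notin R\}$. Then $g+n1_E\leq r_{G_\psi}$, which forces $|E|<\delta'$. Thus $\|\psi-P_R\psi\|\leq|E|<\delta'$. By Lemma \ref{4.3}, $Sz_\eps(V\cap C_\delta^\xi)$ is finite. Proposition \ref{3.1}(b) gives $\varphi\notin s_\eps^\omega(C_\delta^\xi)$.
\end{proof}

\medskip\noindent{\bf The lower estimates}

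\begin{lemma}\label{4.5}
Let $(\mu_\alpha)_{\alpha<h}$ be nonnegative and finitely supported, with sum $\mu>0$. Let $V$ be a $w^*$-neighborhood of a point $\chi\in\sum\mu_\alpha B_{\alpha+1}$. Then $V\cap\sum\mu_\alpha B_\alpha$ contains an infinite orthogonal sequence of functionals of norm $\mu$, carried by the levels with $\mu_\alpha>0$.
\end{lemma}

\begin{proof}
It suffices to treat one level $\alpha$ with $\mu_\alpha=1$. For a finite rank projection $e$, let $U_e$ be the set of norm one functionals $\psi$ with $\psi=e'\psi e'$ for some finite rank projection $e'\perp e$ of level $\alpha$. It is nonempty because $I_{\alpha+1}/I_\alpha$ is infinite dimensional. The nonempty compact set $W=\bigcap_e\overline{U_e}^{\,w^*}$ is convex. Indeed, two of its points can be approximated, one after the other, by orthogonal members of $U_e$, and convex combinations of these lie in $U_e$.

The representations of level $\alpha$ are jointly faithful on $\A/I_\alpha$, since $I_{\alpha+1}/I_\alpha$ is essential. Hence for $a\in\A$,
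\[
\sup_{\psi\in U_e}\operatorname{Re}\psi(a)=\|(1-e_\alpha)(a+I_\alpha)(1-e_\alpha)\|\geq\|a+I_{\alpha+1}\|.
\]
By compactness the same lower bound holds for $W$. The Hahn--Banach theorem gives $B_{\alpha+1}\subset W$, and the sequence can be chosen recursively.
\end{proof}

The averaging of orthogonal functionals in the next proof follows \cite[Lemma 4.1]{CauseyCK} and \cite[Lemma 4.13]{CY}. An additional perturbation lets us reach the exact value of $\eps$.

\begin{lemma}\label{4.6}
If $X=\A$ and $\xi\leq\Lambda$, then $C_\delta^\xi\subset s_\eps^\xi(B_{\A^*})\cap d_\eps^{\omega\xi}(B_{\A^*})$.
\end{lemma}

\begin{proof}
It suffices to show that $C_\delta^{\xi+1}\subset s_\eps(C_\delta^\xi)\cap d_\eps^\omega(C_\delta^\xi)$ for $\xi<\Lambda$. Let $\varphi\in B(g+1_E)$, where $g+1_E$ is a $(\xi+1,\delta)$-schedule. Derived sets are closed, so we may replace $\varphi$ by $(1-\eta)\varphi$ with $0<\eta<1$.

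If $I_h=\A$, Lemma \ref{3.5}(c) and \eqref{e3.1} provide a $(\xi+1,\delta)$-schedule whose last set has measure greater than $\delta$. Taking a convex combination of its weights, with coefficient $\eta$, and those of $g+1_E$, we may assume $|E|>\delta$. If $I_h\neq\A$, we shrink $E$ so that $|E|=\delta$; this only enlarges $B(g+1_E)$.

Put $\mu_\alpha=|E\cap\{g=\alpha\}|$, $\mu=|E|$ and $Z=\sum_\alpha|\{g=\alpha\}\setminus E|\,B_\alpha$. Then $\varphi=\varphi_0+\chi$ with $\varphi_0\in Z$ and $\chi\in\sum\mu_\alpha B_{\alpha+1}$. In the first case let $\chi_0=0$. In the second we can take $\varphi_0\in(1-\eta)Z$, and we choose a nonzero $\chi_0\in\eta(1-\delta)B_h\subset\eta Z$. In both cases
\[
\varphi_0+[-1,1]\chi_0+\sum\mu_\alpha B_\alpha\subset B(g)\subset C_\delta^\xi,
\]
and $2\mu+c\|\chi_0\|>\eps$ for every $c>0$.

Let $V$ be a convex $w^*$-open neighborhood of $\chi$, and take $\chi_1,\chi_2,\ldots$ from Lemma \ref{4.5}. For small $c>0$, the points $\varphi_0+\chi_1+c\chi_0$ and $\varphi_0+\chi_2$ lie in $(\varphi_0+V)\cap C_\delta^\xi$ and are more than $\eps$ apart. Thus $\varphi\in s_\eps(C_\delta^\xi)$.

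Given $n\geq1$, choose an integer $M$ with $b=2\mu(1-1/M)+\|\chi_0\|/n>\eps$. For $0\leq j\leq n$, let $S_j$ consist of the points $\varphi_0+y+c\chi_0$, where $y$ is an average of $M^j$ distinct $\chi_i$ with $i\geq1$, and $c$ is real with $|c|\leq1-j/n$. Split the average into $M$ equal blocks and replace $c$ by $c\pm1/n$. This writes each point of $S_{j+1}$ as an average of points of $S_j$ at distance $b$ from it. By Proposition \ref{3.1}, $S_j\subset d_\eps^j(C_\delta^\xi)$. Since $S_n\subset\varphi_0+V$, and $V$ and $n$ are arbitrary, $\varphi\in d_\eps^\omega(C_\delta^\xi)$.
\end{proof}

For $L_p(\A)$ we use Rademacher functions, as in Lancien's proof of $Dz(X)\leq Sz(L_2(X))$ \cite{Lancien}.

\begin{lemma}\label{4.7}
If $X=L_p(\A)$, then $s_\eps^{\omega\Lambda}(B_{X^*})\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix a $(\Lambda,\delta)$-schedule $g$, chosen as in Lemma \ref{3.5}(c) if $I_h=\A$. For $\xi\leq\Lambda$, let $\mathcal F_\xi$ be the set of simple functions $f$ with $f(t)\in B_{g_\xi(t)}$ for all $t$. These sets contain $0$ and decrease with $\xi$. We prove $\mathcal F_\xi\subset s_\eps^{\omega\xi}(B_{X^*})$ by induction. Only the successor step needs an argument.

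Write $g_{\xi+1}=g_\xi+1_E$. The set $\{t:B_{g_\xi(t)}\neq\{0\}\}$ has measure greater than $\delta$: it is $\Omega$ if $I_h\neq\A$, and otherwise \eqref{e3.1} applies. So there is $f_0\in\mathcal F_\xi$ vanishing on $E$ such that $|E|>\delta$ or $\|f_0\|>0$.

Let $f\in\mathcal F_{\xi+1}$, $n\geq1$ and $0<\eta<1$, and let $V$ be a convex $w^*$-neighborhood of $0$ in $\A^*$. For $t\in E$, Lemma \ref{4.5} gives orthogonal norm one functionals $\chi_i(t)\in(f(t)+V)\cap B_{g_\xi(t)}$ depending only on the pair $(f(t),g_\xi(t))$. For $0\leq j\leq n$, let $S_j$ be the set of simple functions $y$ such that
\begin{itemize}
\item on $E$, each $y(t)$ is an average of $2^j$ distinct $\chi_i(t)$;
\item off $E$, $y(t)=(1-\eta)f(t)+\eta c(t)f_0(t)$, with $c(t)$ real and $|c(t)|\leq1-j/n$.
\end{itemize}
Then $S_0\subset\mathcal F_\xi$. For $y\in S_{j+1}$, split each average into two halves. Let $w$ be half the difference of the two smaller averages on $E$, and let $w=\eta f_0/n$ off $E$. If $(\mathsf r_k)$ are the Rademacher functions, then $y\pm\mathsf r_kw\in S_j$ and $\mathsf r_kw\to0$ weak$^*$. Moreover
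\[
\|w\|^q=|E|+(\eta\|f_0\|/n)^q>\delta,
\]
so $2\|w\|>\eps$. By induction on $j$, $S_j\subset s_\eps^{\omega\xi+j}(B_{X^*})$.

The set $S_n$ contains the function equal to $2^{-n}\sum_{i=1}^{2^n}\chi_i$ on $E$ and to $(1-\eta)f$ off $E$. These functions are constant on the pieces of a fixed finite partition, so they converge weak$^*$ to $f$ as $V$ shrinks and $\eta\to0$. Hence $f\in s_\eps^{\omega\xi+n}(B_{X^*})$ for every $n$.
\end{proof}

For an algebra of finite height, define the liminal composition series by
\[
J_0=0,\qquad J_{j+1}=\bigcap\{\pi^{-1}(\K(H_\pi)):\pi\in\widehat\A,\ \pi(J_j)=0\}.
\]
Let $\ell(\A)$ be the least $j$ such that $\A/J_j$ has no infinite dimensional irreducible representation. By induction $I_j\subset J_j$, so $\ell(\A)\leq h$. If $j$ is the first index with $\pi(J_j)\neq0$, then $\pi(J_j)=\K(H_\pi)$.

\begin{lemma}\label{4.8}
If $h<\omega$, then $Sz_\eps(\A)\geq h/\eps+\ell(\A)/\eps^2$.
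\end{lemma}

\begin{proof}
Lemmas \ref{3.5} and \ref{4.6} give $Sz_\eps(\A)\geq\Lambda(\eps/2)+1\geq2h/\eps$. Let $n$ be the largest integer less than $4/\eps^2$. Then $n\geq1$ and $n\geq2/\eps^2$. It suffices to show that $s_\eps^{\ell n}(B_{\A^*})\neq\emptyset$ when $\ell=\ell(\A)\geq1$.

Write $\phi_v=(\pi(\cdot)v|v)$ for $v\in H_\pi$. We claim the following. \emph{If a $w^*$-compact set $K$ contains all vector states of $\pi$, and $\phi_{v_i}\to\varphi$ weak$^*$ for a weakly null net of unit vectors, then $\varphi\in s_\eps^n(K)$.}

For $0\leq u\leq1$, let $Z(u)$ be the $w^*$-closure of $\{u\phi_v+(1-u)\varphi:\|v\|=1\}$. Given a unit vector $v$, we may perturb the net so that $v_i\perp v$. For $a,b\geq0$, the vectors $w_i^\pm=\sqrt a\,v\pm\sqrt b\,v_i$ satisfy
\[
\phi_{w_i^\pm}\to a\phi_v+b\varphi\ \text{ weak}^*,\qquad\|\phi_{w_i^+}-\phi_{w_i^-}\|=4\sqrt{ab}.
\]
Hence, for $a+b\leq1$, we have $Z(a)\subset Z(a+b)$, and $Z(a)\subset s_\eps(Z(a+b))$ if $4\sqrt{ab}>\eps$. Choose $c>\eps/4$ with $4nc^2\leq1$, and put $u_0=c$, $u_{j+1}=u_j+c^2/u_j$. Then $u_{j+1}^2\leq u_j^2+3c^2$, so $u_n\leq1$. Therefore
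\[
\varphi\in Z(u_0)\subset s_\eps^n(Z(u_n))\subset s_\eps^n(Z(1))\subset s_\eps^n(K),
\]
which proves the claim.

We show by induction that the pure states vanishing on $J_j$ lie in $s_\eps^{jn}(B_{\A^*})$. Let $\pi(J_j)=0$, and let $\varphi$ be a pure state vanishing on $\pi^{-1}(\K(H_\pi))$. By Theorem \ref{2.4} it is a limit of vector states of $\pi$. The vectors are weakly null, because $\K(H_\pi)\subset\pi(\A)$. By the claim, $\varphi\in s_\eps^{(j+1)n}(B_{\A^*})$. By Theorem \ref{2.4} again, every pure state vanishing on $J_{j+1}$ is a limit of such states $\varphi$. This completes the induction.

Finally, apply the claim to $K=s_\eps^{(\ell-1)n}(B_{\A^*})$, an infinite dimensional $\pi$ vanishing on $J_{\ell-1}$, and a suitable subnet of an orthonormal sequence.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{4.9}
Let $\A$ be an infinite dimensional scattered C*-algebra of height $h$, let $0<\eps<2$ and $1<p<\infty$, and define $\Lambda(\cdot)$ by \eqref{e1.3}. There are positive integers $N_1,\dots,N_4$ such that
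\begin{align*}
Sz_\eps(\A)&=\Lambda(\eps/2)+N_1,& Sz_\eps(L_p(\A))&=\omega\Lambda\big((\eps/2)^{p'}\big)+N_3,\\
Dz_\eps(\A)&=\omega\Lambda(\eps/2)+N_2,& Dz_\eps(L_p(\A))&=\omega\Lambda\big((\eps/2)^{p'}\big)+N_4.
\end{align*}
If $I_h=\A$, then $N_2=N_3=N_4=1$. If in addition $h$ is a limit ordinal, then $N_1=1$.

Moreover, for every $\xi\leq\Lambda(\eps/2)$,
\[
d_\eps^{\omega\xi}(B_{\A^*})=\bigcup_g\ \sum_\alpha|\{g=\alpha\}|\,B_\alpha ,
\]
where $g$ runs over the $(\xi,\eps/2)$-schedules. For limit $\xi$ this set also equals $s_\eps^\xi(B_{\A^*})$.
\end{theorem}

\begin{proof}
The description of the derived sets follows from \eqref{e4.1} and Lemmas \ref{4.2}, \ref{4.4} and \ref{4.6}. Lemmas \ref{3.5}(b), \ref{4.6} and \ref{4.7}, together with $Sz_\eps\leq Dz_\eps$, give all the lower bounds.

Consider either setting. If $I_h\neq\A$, every $(\Lambda,\delta)$-schedule has $|\{g<h\}|\leq\rho_m<\delta$ by Lemma \ref{3.5}(a). So there is no $(\Lambda+1,\delta)$-schedule. Lemma \ref{4.2} gives $d_\eps^{\omega\Lambda+\omega}(B_{X^*})=\emptyset$, and compactness gives $Dz_\eps(X)<\omega\Lambda+\omega$.

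If $I_h=\A$, each $f\in C_\delta^\Lambda$ satisfies $\|f\|^q=G_f(h)\leq\rho_m\leq\delta$. Hence $\operatorname{diam}C_\delta^\Lambda\leq\eps$, and $Dz_\eps(X)\leq\omega\Lambda+1$. If also $h$ is a limit ordinal, so is $\Lambda$, and Lemma \ref{4.4} gives $N_1=1$.

It remains to show that $N_1$ is finite in the other cases. Take $X=\A$. Let $j=m$ if $h$ is a limit ordinal, and $j=m-1$ otherwise. Then $\rho_j<\delta$, the set $R=[h_j,h]$ is finite, and $\Lambda_j$ is zero or a limit ordinal. By Lemma \ref{3.5}(a),
\begin{equation}\label{e4.8}
\|\psi-P_R\psi\|=\|\psi|_{I_{h_j}}\|\leq\rho_j\quad\text{on }K:=s_\eps^{\Lambda_j}(B_{\A^*})=C_\delta^{\Lambda_j}.
\end{equation}
Thus $Sz_\eps(K)$ is finite by Lemma \ref{4.3}.
\end{proof}

The next theorem concerns the finite term of the $\eps$-Szlenk index.

\begin{theorem}\label{4.10}
Let $\A$ be as in Theorem \ref{4.9}, and carry out \eqref{e1.2} with $\delta=\eps/2$.
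\begin{itemize}
\item[(a)] Suppose that $h$ is a successor. Put $k=k_m$, $\rho=\rho_{m-1}$, $\kappa=\eps-2\rho$ and $\ell=\ell(\A/I_{h_{m-1}})$. Then $Sz_\eps(\A)=\Lambda_{m-1}+N$, where
\[
(1-\rho)^2\Big(\frac k\kappa+\frac\ell{\kappa^2}\Big)\leq N\leq18\Big(\frac k\kappa+\frac\ell{\kappa^2}\Big).
\]
\item[(b)] Suppose that $h$ is a limit ordinal, $I_h\neq\A$ and $\eps\leq1$. Then
\[
Sz_\eps(\A)=\Lambda(\eps/2)+1+\Big\lfloor\log_2\frac{\eps}{\eps-2\rho_m}\Big\rfloor .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $j$, $R$ and $K$ as in \eqref{e4.8}, and put $\rho=\rho_j$. We must estimate $N=Sz_\eps(K)$. By Lemma \ref{3.5}(b) and \eqref{e4.1},
\[
K\supset(1-\rho)B_{h_j}+\rho Z_0,\qquad\text{where }Z_n=\sum_{\alpha<h_j}\mu_\alpha B_{\alpha+n}
\]
for a finitely supported probability vector $(\mu_\alpha)$. The second summand is omitted if $\rho=0$. If $\rho>0$, then $h_j$ is a limit ordinal, so all the levels $\alpha+n$ are less than $h_j$.

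(a) Apply Lemma \ref{4.3} to the preimages of the ideals $J_1,\dots,J_\ell$ of $\A/I_{h_j}$. This gives $N\leq1+8(k+1)/\kappa+16\ell/\kappa^2$, which implies the upper bound because $k\geq1$ and $\kappa<2$.

Put $\eps'=\kappa/(1-\rho)<2$. We have
\[
(1-\rho)s^n_{\eps'}(B_{h_j})+\rho Z_n\subset s_\eps^n(K)
\]
by induction on $n$. Indeed, a point of $s_{\eps'}^{n+1}(B_{h_j})$ is approximated by pairs in $s_{\eps'}^n(B_{h_j})$ more than $\eps'$ apart. By Lemma \ref{4.5}, a point of $Z_{n+1}$ is approximated by pairs in $Z_n$ at distance $2$, carried by levels less than $h_j$. The distances add, and $(1-\rho)\eps'+2\rho=\eps$. Hence $N\geq Sz_{\eps'}(\A/I_{h_j})$, and Lemma \ref{4.8} gives the lower bound.

(b) Put $b_n=\delta-2^n(\delta-\rho)$, so that $b_0=\rho$ and $b_{n+1}=2b_n-\delta$. We must show that $s_\eps^n(K)\neq\emptyset$ exactly when $b_n\geq0$.

We first prove that $\|\psi|_{I_h}\|\leq b_n$ on $s_\eps^n(K)$. For $n=0$ this is \eqref{e4.8}. Let $\psi\in s_\eps^{n+1}(K)$. Of two points more than $2\delta$ apart, one is at distance greater than $\delta$ from $P_h\psi$. So there is a universal net $\psi_i\to\psi$ in $s_\eps^n(K)$ with $\|\psi_i-P_h\psi\|>\delta$. Since $P_h$ has finite rank, \eqref{e4.4} gives $\lim\|P_h(\psi_i-\psi)\|\leq b_n-\|\psi|_{I_h}\|$. Therefore $\delta\leq2b_n-\|\psi|_{I_h}\|$, as required.

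For the converse we may assume $\rho>0$. Fix $\chi_0\in B_h$ of norm one, and note that $\rho<1/2$. We claim that, when $b_n\geq0$,
\[
b_n\chi+c\chi_0\in s_\eps^n(K)\qquad\text{for }\chi\in Z_n,\ c\in\mathbb R,\ |c|<1-2\rho+b_n .
\]
This holds for $n=0$. Let $\chi$ and $c$ be given for $n+1$, and put $t=b_n-b_{n+1}>0$. The points $(b_{n+1}\chi\pm t\chi_0)/b_n$ lie in the convex set $Z_{n+1}\supset B_h$. The proof of Lemma \ref{4.5} lets us approximate them, one after the other, by orthogonal norm one functionals $\chi_\pm\in Z_n$ carried by levels less than $h$. For small $\eta>0$, the points
\[
b_n\chi_\pm+(c\mp(t+\eta))\chi_0
\]
lie in $s_\eps^n(K)$ and approximate $b_{n+1}\chi+c\chi_0$. Their distance is $2b_n+2t+2\eta=\eps+2\eta$. This proves the claim.
\end{proof}

As $\delta\to0$ we have $n_1\to\infty$, so $\sup_\delta\Lambda(\delta)=\omega^{\gamma_1+1}=\Gamma'(i(\A))$. Thus Theorem \ref{4.9} contains \eqref{e1.1}. We finish with two consequences which \eqref{e1.1} does not detect. The first is Theorem \ref{4.10}(a) with $m=1$ and $\rho=0$.

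\begin{corollary}\label{4.11}
Let $\A$ be a C*-algebra with $Sz(\A)=\omega$. Then for $0<\eps<2$,
\[
\frac h\eps+\frac{\ell(\A)}{\eps^2}\leq Sz_\eps(\A)\leq18\Big(\frac h\eps+\frac{\ell(\A)}{\eps^2}\Big).
\]
In particular, the Szlenk power type $\lim_{\eps\to0}\log Sz_\eps(\A)/\log(1/\eps)$ is $1$ if all irreducible representations of $\A$ are finite dimensional, and is $2$ otherwise.
\end{corollary}

\begin{corollary}\label{4.12}
For $0<\eps<2$ and $\A=c_0$ or $\A=\K(\ell_2)$,
\[
Dz_\eps(\A)=\omega\big(\lceil2/\eps\rceil-1\big)+1,\qquad Sz_\eps(L_p(\A))=\omega\big(\lceil(2/\eps)^{p'}\rceil-1\big)+1,
\]
although the two algebras have different Szlenk power types.
\end{corollary}

\begin{proof}
In both cases $h=1$ and $I_1=\A$, so $\Lambda(\delta)=\lceil1/\delta\rceil-1$.
\end{proof}

\begin{remark}\label{4.13}
When $I_h\neq\A$, the integer $N_2$ cannot be bounded in terms of $\eps$ and $\widehat\A$. Indeed $B_h\subset C_\delta^\Lambda$, so $N_2\geq Dz_\eps(\A/I_h)$. The algebras $C([0,\omega],\mathbb M_n)$ all have spectrum $[0,\omega]$, and $\A/I_h=\mathbb M_n$. If $2(1-1/M)>\eps$ and $n\geq M^j$, averaging orthogonal states as in Lemma \ref{4.6} gives $Dz_\eps(\mathbb M_n)>j$.
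\end{remark}

\end{document}
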